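\documentclass[prd,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Effective Masses of Photons and Electrons in a Strong Electromagnetic Field beyond One Loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the effective masses of highly energetic particles in a constant crossed field. We include the chains of polarization loops that, according to the Ritus--Narozhny conjecture, make $\alpha\chi^{2/3}$ and $\alpha\kappa^{2/3}$ the expansion parameters of the theory. For the photon we add the exchange diagram, which earlier calculations omitted. The three-loop term $\alpha^3\kappa\ln^2\kappa$ then cancels. The $n$-loop term grows as $\alpha^n\kappa^{(n-3)/3}$ for $n\ge6$, instead of the conjectured $\alpha^n\kappa^{(2n-3)/3}$, and we find its coefficient. For small $\alpha$ the sum of all these terms is $O(\alpha^3\kappa^{2/3})m^2$, uniformly in $\kappa$. For the electron the chains add $-i\alpha^2\chi m^2\Lambda(\alpha)$ to the mass squared, with an explicit real $\Lambda$ and a uniform remainder $O(\alpha^{3/2}\chi^{2/3})m^2$. Thus the chains leave the one-loop law intact at all energies for the photon mass and for the real part of the electron mass squared, but not for its imaginary part.
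\end{abstract}

\maketitle

\section{Introduction}

Electrons and $\gamma$-quanta of high energy radiate and create pairs when they cross a strong electromagnetic field. The resulting cascades are important for laser experiments, colliders and compact stars~\cite{Gon,Rev}. The same processes give the particles complex effective masses, which depend on the invariants
\begin{equation}
\chi=f_p/m^3,\qquad \kappa=f_k/m^3 .
\end{equation}
Here $m$ is the electron mass, $f_p^2=-e^2(F^{\mu\nu}p_\nu)^2$, and $f_k$ is defined in the same way for a photon. For $\chi,\kappa\gg1$ the one-loop results are~\cite{N69,R70,R72}
\begin{equation}\label{one}
\tilde m^2-m^2\simeq C_e\,\alpha f_p^{2/3},\qquad
\mu_j^2\simeq C_j\,\alpha f_k^{2/3},
\end{equation}
where $j=1,2$ labels the photon polarization and
\begin{align*}
C_e&=28\cdot3^{-17/6}\,\Gamma(2/3)\,e^{-i\pi/3},\\
C_{1,2}&=\frac{(5\mp1)\,3^{7/6}}{14\pi^2}\,\Gamma^4(2/3)\,e^{-i\pi/3}.
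\end{align*}

Higher orders were studied in Refs.~\cite{R72b,MN77,N79,N80}. The fastest growth was found in diagrams where one internal photon carries a chain of polarization loops (bubbles). In the polarization operator the three-loop diagram of this kind grows as $\alpha^3\kappa\ln^2\kappa$. The Ritus--Narozhny conjecture states that these diagrams dominate, and that every further loop brings a factor $\alpha\chi^{2/3}$ or $\alpha\kappa^{2/3}$; see Refs.~\cite{F17,MMF}. For the photon this means $\alpha^n\kappa^{(2n-3)/3}$ at $n$ loops, up to logarithms. The diagrams with vertex corrections were not calculated and were believed to be subleading~\cite{MMF}.

Sasorov, Jirka and Bulanov~\cite{SJB} argued that Eqs.~(\ref{one}) nevertheless hold for arbitrarily large $\chi$ and $\kappa$, because masses drop out of the leading reaction rates. Their argument does not estimate the contribution of soft virtual photons, which is the source of the growth. For the electron, Mironov, Meuren and Fedotov summed the chains using an approximate integrand~\cite{MMF}; see also Ref.~\cite{MF}. They found terms of orders $\alpha^{3/2}\chi^{2/3}$ and $\alpha^2\chi\ln(1/\alpha)$. To our knowledge, the chains have not been summed for the photon, and the exchange diagram has not been included.

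In this paper we treat both particles. For the photon we take all three diagrams with one chain inside the electron loop. Two of them are self-energy insertions. In the third, the chain is exchanged between the electron and the positron. Let $\Pi_a^{(n)}$ be their $n$-loop sum on the shell $k^2=0$, for polarization $a$. We show that
\begin{equation}\label{res1}
\frac{\Pi_a^{(n)}}{\alpha^nm^2}=
\begin{cases}
O(\kappa^{2/3}), & n=3,4,\\
O(\kappa^{2/3}\ln\kappa), & n=5,\\
O(\kappa^{(n-3)/3}), & n\ge6,
\end{cases}
\end{equation}
and that these orders are attained for every $n\ge5$. For the whole series we obtain
\begin{equation}\label{res2}
\delta\Pi_a\equiv\sum_{n\ge3}\Pi_a^{(n)}=O(\alpha^3f_k^{2/3}).
\end{equation}
The spin-averaged contribution of the chains to $\tilde m^2$, on the shell $p^2=m^2$, is
\begin{equation}\label{res3}
\delta m^2=-i\alpha^2\chi m^2\Lambda(\alpha)+O(\alpha^{3/2}f_p^{2/3}),
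\end{equation}
with $\Lambda>0$ given by Eq.~(\ref{Lam}). Equations~(\ref{res2}) and~(\ref{res3}) hold for $\alpha\le\alpha_0$ and $\chi,\kappa\ge\kappa_0$. The numbers $\alpha_0$, $\kappa_0$ and the implied constants are absolute, so no relation between $\alpha$ and $\chi$ or $\kappa$ is assumed.

The setting is that of Refs.~\cite{N80,MMF}. The field is constant and crossed. In each bubble we keep the two field-induced eigenvalues of the polarization tensor. We omit its vacuum-like part, which describes the logarithmic running of the charge. This is the choice $Z=1$ of those papers.

\section{Photon propagator with a chain of loops}

We use light-front perturbation theory~\cite{KS,BKS,NR}. The time $t$ is proportional to the phase of the wave. Each particle has a conserved longitudinal momentum $\eta>0$, a transverse momentum $\bm p$, and kinetic energy $(\bm p^2+m^2)/2\eta$ (with $m=0$ for photons). The field exerts a constant transverse force $\pm F\bm e_1$ on the charges and does not change the vertices.

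We choose units in which $F=1$ and the incoming particle has $\eta=1$. Then $f_p$ or $f_k$ equals 1, and $m^{-3}$ equals $\chi$ or $\kappa$. A shift of the mass squared is twice the energy shift.

A fermion line going from $(\eta,\bm p)$ to $(\eta',\bm p')$ emits a photon $(x,\bm l)$ of polarization $j$ with the vertex $(2\pi\alpha/x)^{1/2}\,\Gamma_j$, where~\cite{BKS}
\begin{equation}\label{vert}
\Gamma_j=\frac{l_j}{x}-\frac{(\bm\sigma\bm p'+im)\sigma_j}{2\eta'}
-\frac{\sigma_j(\bm\sigma\bm p-im)}{2\eta}.
\end{equation}
A positron is a line with reversed $(\eta,\bm p)$. There is also an instantaneous two-photon vertex $\sigma_j\sigma_k/2\eta''$, with $\eta''$ the intermediate momentum.

The virtual photon has the quantum parameter $\kappa_l=x/m^3$. The two eigenvectors of the bubble are its two light-front polarizations. The eigenvalues~\cite{N69,R72,MMF}, written as proper-time integrals, are
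\begin{align}
\Pi_j(l^2)&=\int_0^\infty d\tau\,e^{il^2\tau}\pi_j(\tau),\nonumber\\
\pi_j(\tau)&=\frac{2\alpha x^2\tau}{3\pi}\int_0^1\!dy\Bigl(\frac1w+\gamma_j\Bigr)
e^{-i(m^2\tau+x^2\tau^3/3)/w},\label{bub}
\end{align}
where $w=y(1-y)$, $\gamma_1=-1$ and $\gamma_2=2$. We define $G_j$ by
\begin{equation}\label{Gdef}
\frac{i}{l^2-\Pi_j(l^2)}=\int_0^\infty d\tau\,e^{il^2\tau}G_j(\tau).
\end{equation}
Equivalently,
\begin{equation}\label{Volt}
G_j'(\tau)=-i\int_0^\tau\pi_j(\tau')\,G_j(\tau-\tau')\,d\tau',\quad G_j(0)=1 .
\end{equation}
The chain multiplies the amplitude of free propagation during a time $\Delta$ by $G_j(\Delta/2x)$. We write $\delta G=G-1=\sum_{r\ge1}G^{(r)}$, where $r$ counts the bubbles.

Our plan is to move the integrals over $x$ and $\Delta$ to contours on which $G$ is bounded and the other factors decay. We can then estimate absolute values. The sign $\lesssim$ denotes an inequality up to an absolute constant, and $c$ denotes positive absolute constants.

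Put $\Pi_j(0)=\alpha m^2\kappa_lP_j(\kappa_l)$. Turning $\tau$ in Eq.~(\ref{bub}) to the ray $\arg\tau=-\pi/6-\frac23\arg\kappa_l$ shows that $P_j$ is analytic in the quadrant $0\le\arg\kappa_l\le\pi/2$. In this quadrant $P_j\simeq-(11\mp3)\kappa_l/90\pi$ near zero, and $P_j\simeq C_j\kappa_l^{-1/3}$ at infinity.

On the real axis $\mathrm{Im}\,P_j<0$, because it is an integral of $\mathrm{Ai}'$ over positive arguments with a positive weight. On the imaginary axis $P_j(i\rho)=-ip_j(\rho)$. Here $p_j(\rho)=\bar\Pi_j(0,\rho)/\rho$ and
\begin{align}
\bar\Pi_j(q,\rho)={}&\frac{2\rho^2}{3\pi}\int_0^1dy\Bigl(\frac1w+\gamma_j\Bigr)\nonumber\\
&\times\int_0^\infty s\,ds\,e^{-qs-(s+\rho^2s^3/3)/w}>0 .\label{Pbar}
\end{align}
By the maximum principle, $\mathrm{Im}\,P_j<0$ in the whole quadrant. Hence $\arg P_j$ is a bounded harmonic function there, and the same principle gives
\[
\arg P_j\ge-\pi+\arg\kappa_l .
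\]
For $|\kappa_l|\ge1$, continuity and the asymptotic form at infinity also give $\arg P_j\ge-\pi+2\theta$ with some constant $\theta>0$. We fix such a $\theta\le\pi/14$.

Let the contour $\mathcal C$ run from $x=0$ along the ray $\arg x=2\theta$ to $|x|=m^3$. It then follows the arc to the real axis and continues along that axis. On $\mathcal C$,
\begin{equation}\label{sector}
-\pi+2\theta\le\arg P_j<0,\qquad |\kappa_l|^{1/3}|P_j|\gtrsim h,
\end{equation}
where $h=\min(1,|\kappa_l|^{4/3})$. All light-front times are taken on the ray $\arg\Delta=-\theta$.

Let $u=|x|^{2/3}|\tau|=|\Delta|/2|x|^{1/3}$. Along this ray Eq.~(\ref{Volt}) becomes
\[
\frac{dG}{du}=-\int_0^u k(u')\,G(u-u')\,du',\qquad k=i\Bigl(\frac\tau u\Bigr)^2\pi_j .
\]
For $0\le\arg x\le2\theta$ both terms in the exponent of Eq.~(\ref{bub}) are damped, so
\[
|k|\lesssim\alpha u\int_0^1\frac{dy}{w}\,e^{-c(|\kappa_l|^{-2/3}u+u^3)/w}.
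\]
Keeping one or the other term in this exponent, we find
\begin{equation}\label{kb}
\int_0^u|k|\,du'\lesssim\alpha\min(h,u^{3/2}),\quad
\int_0^\infty u|k|\,du\lesssim\alpha h .
\end{equation}
Iteration of the equation for $G$ now gives
\begin{equation}\label{Gr}
|G^{(r)}|\le\frac1{r!}\bigl[K\alpha u\min(h,u^{3/2})\bigr]^r
\end{equation}
with an absolute constant $K$. The series in $r$ therefore converges. Its growth in $|\Delta|$ is at most exponential, which is slower than the cubic damping found below. This justifies the shifts of the contours.

On $\mathcal C$ the sum is bounded. To see this, put
\[
\lambda=\int_0^\infty k\,du=i\alpha e^{-i\theta}|\kappa_l|^{1/3}P_j .
\]
By Eq.~(\ref{sector}), $\mathrm{Re}\,\lambda\ge|\lambda|\sin\theta\gtrsim\alpha h$. Write $dG/du=-\lambda G+R$, with
\[
R=\int_0^uk(u')[G(u)-G(u-u')]\,du'+G(u)\int_u^\infty k\,du' .
\]
Let $G_*$ be the maximum of $|G|$ on an interval $[0,U]$. By Eq.~(\ref{kb}), $|dG/du|\lesssim\alpha hG_*$ on this interval, and so
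\[
|R|\lesssim G_*\Bigl[(\alpha h)^2+\int_u^\infty|k|\,du'\Bigr].
\]
We insert this into $G=e^{-\lambda u}+\int_0^ue^{-\lambda(u-u')}R\,du'$ and obtain $G_*\le1+O(\alpha)G_*$. Hence $|G|\le2$ for $\alpha\le\alpha_0$. Using the equation for $G$ once more, we get
\begin{equation}\label{dG}
|\delta G|\lesssim\min\bigl[1,\ \alpha u\min(h,u^{3/2})\bigr]\quad\text{on }\mathcal C .
\end{equation}

\section{Chain correction to electron mass at $\chi\gg1$}

The electron emits a photon with fraction $x$ and absorbs it a time $\Delta$ later. Their relative momentum changes at the rate $x$. Its values at the two vertices are $\bm l,\bm l'=\bm q\pm x\Delta\bm e_1/2$. The accumulated phase is $\bm q^2\Delta/[2x(1-x)]+\varphi$, where
\[
\varphi=\frac{x}{2(1-x)}\Bigl(m^2\Delta+\frac{\Delta^3}{12}\Bigr).
\]
By Eq.~(\ref{vert}), the spin-averaged product of the vertices is
\[
\frac{(1-x/2)^2\,l_jl_j'+(x^2/4)\,l_{\bar j}l'_{\bar j}+m^2x^4/4}{x^2(1-x)^2},
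\]
with $\bar j=3-j$. The Gaussian integral over $\bm q$ gives
\begin{align}
\delta m^2&=\frac{i\alpha}{\pi}\sum_j\int_0^1\frac{dx}{x}\int_0^\infty\frac{d\Delta}{\Delta^2}\,
\delta G_j\Bigl(\frac{\Delta}{2x}\Bigr)\Phi_j ,\label{el}\\
\Phi_j&=\Bigl[1-x+\frac{x^2}2+\frac{ix(m^2x^2\Delta-d_j\Delta^3)}{4(1-x)}\Bigr]e^{-i\varphi},\nonumber
\end{align}
where $d_1=(1-x/2)^2$ and $d_2=x^2/4$. This is a time representation of the amplitude studied in Ref.~\cite{MMF}. As a check, replace $\delta G$ by 1, put $m=0$ and drop the field-independent divergence. The result is $C_e\alpha$.

We move $x$ to $\mathcal C$. There $\arg(x\Delta^3)$ lies between $-3\theta$ and $-\theta$, so the cubic term in $\varphi$ is damped. The mass term is damped on the real part of $\mathcal C$. On the complex part it is harmless, because $|x|\le m^3$ and $m^2|\Delta|\le\epsilon|\Delta|^3+\mathrm{const}$ for any $\epsilon>0$.

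We set $\Phi_j=0$ for $x>1$. Then $\Phi_j$ is bounded on all of $\mathcal C$, and
\begin{equation}\label{Phi}
|\Phi_j-1|\lesssim\min(1,|x|)+\min(1,|x\Delta^3|).
\end{equation}
Let $S$ be the expression~(\ref{el}) with $\Phi_j$ replaced by 1 and with $x$ running to infinity. We first estimate $\delta m^2-S$.

Equation~(\ref{dG}) gives
\[
\int|\Delta|^{-2}|\delta G|\,|d\Delta|\lesssim\alpha|x|^{-1/3}\ln(1/\alpha).
\]
The first term of Eq.~(\ref{Phi}) therefore contributes $O(\alpha^2\ln\alpha)$. In the second term we put $|\Delta|=|x|^{-1/3}v$ and use $|\delta G|\lesssim\min[1,(\alpha|x|^{-2/3}v)^{3/4}]$. The integral over $v$ converges and leaves
\[
\alpha\int\frac{|dx|}{|x|^{2/3}}\min\bigl(1,\ \alpha^{3/4}|x|^{-1/2}\bigr)\lesssim\alpha^{3/2}.
\]
Thus $|\delta m^2-S|\lesssim\alpha^{3/2}$, which is the remainder in Eq.~(\ref{res3}).

To evaluate $S$ we use $\tau^{-2}=-\int_0^\infty Q^2e^{-iQ^2\tau}dQ^2$ and Eq.~(\ref{Gdef}):
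\begin{equation}\label{S}
S=\frac{\alpha}{2\pi}\sum_j\int_{\mathcal C}\frac{dx}{x^2}\int_0^\infty
\frac{\Pi_j(-Q^2)\,dQ^2}{Q^2+\Pi_j(-Q^2)} .
\end{equation}
The argument used for $P_j$ also gives $\mathrm{Im}[\Pi_j(-Q^2)/\kappa_l]<0$ in the quadrant, for every $Q^2\ge0$. Since $\mathrm{Im}(Q^2/\kappa_l)\le0$, the denominator has no zeros there.

The inner integral in Eq.~(\ref{S}) is $O(\kappa_l^2\ln\kappa_l)$ near zero and $O(\kappa_l^{2/3})$ at infinity. We can therefore turn the contour to $\kappa_l=i\rho$. This gives $S=-i\alpha^2\chi m^2\Lambda$, with
\begin{equation}\label{Lam}
\Lambda(\alpha)=\frac1{2\pi}\sum_j\int_0^\infty\frac{d\rho}{\rho^2}\int_0^\infty
\frac{\bar\Pi_j(q,\rho)\,dq}{q+\alpha\bar\Pi_j(q,\rho)} .
\end{equation}
The integrand is positive, and Eq.~(\ref{res3}) follows.

For small $\alpha$ the integral over $q$ equals $\rho p_j\ln(1/\alpha)+O(1)$. Integrating Eq.~(\ref{Pbar}) first over $\rho$, we find
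\begin{equation}\label{sum13}
\sum_j\int_0^\infty p_j\frac{d\rho}{\rho}=\sum_j\frac{1+\gamma_j/6}{\sqrt3}=\frac{13}{6\sqrt3}.
\end{equation}
Hence
\[
\Lambda=\frac{13}{12\sqrt3\,\pi}\ln\frac1\alpha+O(1).
\]
If $1/\alpha$ is replaced by $\chi^{2/3}$, this reproduces the logarithm in Ritus's two-loop result~\cite{R72b}, quoted in Eq.~(28) of Ref.~\cite{MMF}. That result also has a real part proportional to $\alpha^2\chi$. Equation~(\ref{res3}) shows that no real term linear in $\chi$ survives the summation.

\section{Chain correction to photon mass at $\kappa\gg1$}

The incoming photon has zero transverse momentum and polarization $a$. It creates an electron $(z,\bm p)$ and a positron $(1-z,-\bm p)$ with the vertex
\[
B(z,\bm p)=-\frac{(\bm\sigma\bm p+im)\sigma_a}{2z}+\frac{\sigma_a(\bm\sigma\bm p-im)}{2(1-z)} .
\]
The pair has the Hamiltonian $H_2=(\bm p^2+m^2)/2w-b_1$. Here $w=z(1-z)$, and $\bm b=i\partial/\partial\bm p$ is the separation of the charges. Its wave function $\psi=(i0-H_2)^{-1}B$ is
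\begin{align}
\psi(z,\bm p)={}&-i\int_0^\infty dt\,B(z,\bm p-t\bm e_1)\nonumber\\
&\times\exp\Bigl\{-\frac{i}{2w}\int_0^t[(\bm p-s\bm e_1)^2+m^2]\,ds\Bigr\}.\label{psi}
\end{align}
The wave function $\tilde\psi$ for annihilation follows from $B\to B^\dagger$ and $\bm e_1\to-\bm e_1$. At $m=0$, the field-dependent part of $(\alpha/2\pi^2)\int dz\,d^2p\,\mathrm{Tr}\,B^\dagger\psi$ equals $C_a\alpha$, as it should.

All longitudinal momenta are positive and add up to 1. So the earliest vertex absorbs the external photon and the latest one emits it. Between them the chain is emitted and, a time $\Delta$ later, absorbed. A vertex that does both at once is proportional to $\delta G(0)=0$.

During the time $\Delta$ the state consists of an electron $(z_1,\bm p_1)$, a positron $(z_2,\bm p_2)$ and a photon $(x,\bm l)$. Their momenta obey $z_1+z_2+x=1$ and $\bm p_1+\bm p_2+\bm l=0$. The amplitude for creating this state is
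\begin{align}
V_j={}&\Gamma_j^{(1)}\psi(z_1+x,\bm p_1+\bm l)-\psi(z_1,\bm p_1)\Gamma_j^{(2)}\nonumber\\
&+\frac{\sigma_j\sigma_a}{2(z_1+x)}-\frac{\sigma_a\sigma_j}{2(z_2+x)} .\label{V}
\end{align}
Here $\Gamma^{(1)}$ is the vertex~(\ref{vert}) for $(z_1+x,\bm p_1+\bm l)\to(z_1,\bm p_1)$. The vertex $\Gamma^{(2)}$ is that for $(-z_2,-\bm p_2)\to(-z_2-x,-\bm p_2-\bm l)$. The amplitude $\tilde V_j$ for the reverse transition is built in the same way from $\tilde\psi$ and the conjugate vertices.

The sum of the three diagrams is
\begin{align}
\delta\Pi_a&=-\frac{i\alpha^2}{8\pi^4}\sum_j\int\frac{dx}{x}\,dz_1\,d\Delta\;
\delta G_j\Bigl(\frac\Delta{2x}\Bigr)W_j ,\label{ph}\\
W_j&=\int d^2p_1\,d^2l\;\mathrm{Tr}\bigl[\tilde V_j\,e^{-iH_3\Delta}\,V_j\bigr].\nonumber
\end{align}
The operator $e^{-iH_3\Delta}$ shifts $\bm p_{1,2}$ by $\pm\Delta\bm e_1$. It also multiplies by $\exp(-i\int\mathcal E\,dt)$, taken along this motion, where
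\[
\mathcal E=\frac{\bm p_1^2+m^2}{2z_1}+\frac{\bm p_2^2+m^2}{2z_2}+\frac{\bm l^2}{2x}.
\]
The products of $\Gamma^{(1)}$ with $\Gamma^{(2)}$ belong to the exchange diagram. No approximation has been made in Eq.~(\ref{ph}).

We put $z_1=z(1-x)$, move $x$ to $\mathcal C$, and turn all times and transverse momenta by $e^{-i\theta}$. For $\kappa\ge\kappa_0$, the phases of the fractions and of $w$ stay between $-\theta/2$ and $4\theta$. Every term in every exponent then has a negative real part comparable to its modulus. In the rest of this section all variables stand for their moduli.

Let $\zeta=\min(z_1,z_2)$. The main step is the inequality
\begin{equation}\label{key}
|W_j|\lesssim x\,\zeta^{-2/3}\Delta^{-3}e^{-c\Delta^3/\zeta},
\end{equation}
which holds for all values of the fractions. Its factor $x$ is absent from the separate diagrams.

To prove it we use the elementary inequality
\begin{equation}\label{quad}
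\int_0^t(\bm p\pm s\bm e_1)^2ds\ge\frac{t}{16}(\bm p^2+t^2).
\end{equation}
Put $\mathcal R=|\bm p|+m+w^{1/3}$. By Eq.~(\ref{quad}), the integral of $t^k$ times the exponential in Eq.~(\ref{psi}) is $O[(w/\mathcal R^2)^{k+1}]$. Also $w/\mathcal R^2\le\mathcal R$ and $|B|\lesssim(|\bm p|+t+m)/w$. Differentiating under the integral, we obtain
\begin{equation}\label{psib}
|\psi|\lesssim\frac1{\mathcal R},\qquad|\nabla_p\psi|\lesssim\frac1{\mathcal R^2},\qquad
|\partial_z\psi|\lesssim\frac1{w\mathcal R}.
\end{equation}
For all $z$ between $z_1$ and $z_1+x$ we have $w\gtrsim\zeta$, and hence $\mathcal R\gtrsim\zeta^{1/3}$.

Next we apply Eq.~(\ref{quad}) to the three-particle phase, starting from either end of the interval. Together with the Cauchy--Schwarz inequality this gives
\[
|W_j|\lesssim e^{-c\Delta^3/\zeta}\,\|V_j\|\,\|\tilde V_j\|,
\]
where $\|V\|^2=\int d^2p_1d^2l\,|V|^2e^{-c\Delta\mathcal E}$. We split $V_j=V'+V''$, with
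\[
V'=\frac{l_j}{x}\bigl[\psi(z_1+x,\bm p_1+\bm l)-\psi(z_1+x,\bm p_1)\bigr].
\]
The two terms in this bracket have opposite signs because the pair is neutral.

By Eq.~(\ref{psib}), the integral over $\bm p_1$ of the squared bracket is at most $\bm l^2\int|\nabla_p\psi|^2d^2p\lesssim\bm l^2\zeta^{-2/3}$. Therefore
\[
\|V'\|^2\lesssim\zeta^{-2/3}\int d^2l\,\frac{\bm l^4}{x^2}\,e^{-c\Delta\bm l^2/x}
\lesssim x\,\zeta^{-2/3}\Delta^{-3}.
\]

The remainder $V''$ has three parts.

(i) The first is $(l_j/x)[\psi(z_1+x,\bm p_1)-\psi(z_1,\bm p_1)]$. By Eq.~(\ref{psib}) this bracket is $\lesssim\zeta^{-1/3}\min(1,x/\zeta)\le\zeta^{-1/3}(x/\zeta)^{1/2}$. Since $|\bm l|/x\lesssim(\mathcal E/x)^{1/2}$, the part is $\lesssim\mathcal E^{1/2}\zeta^{-5/6}$.

(ii) The second contains $\Gamma_j^{(1,2)}-l_j/x$, multiplied by $\psi$. Each term of this difference is $\lesssim(\mathcal E/\zeta)^{1/2}$, so the same bound results.

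(iii) The instantaneous vertices are $\lesssim1/\zeta$.

The Gaussian integral $\int d^2p_1d^2l\,\mathcal E^ke^{-c\Delta\mathcal E}$ is $\lesssim z_1z_2x\,\Delta^{-2-k}$. Thus
\[
\|V''\|^2\lesssim x\,\zeta^{-2/3}\Delta^{-3}\bigl(1+\Delta\zeta^{-1/3}\bigr).
\]
The same bounds hold for $\tilde V_j$. The last bracket is absorbed by the exponential, and Eq.~(\ref{key}) is proved.

The integral of $\zeta^{-2/3}$ over $z_1$ converges, so
\begin{equation}\label{master}
|\delta\Pi_a|\lesssim\alpha^2\sum_j\int_0^1dx\int_0^\infty\frac{d\Delta}{\Delta^3}\,
e^{-c\Delta^3}|\delta G_j| .
\end{equation}
With the bound~(\ref{dG}), the integral over $\Delta$ is $\lesssim\alpha x^{-2/3}$. This is integrable at $x=0$ without any help from the electron mass, which proves Eq.~(\ref{res2}).

The same inequality holds for each order $n=r+2$, with $G^{(r)}$ in place of $\delta G$. By Eq.~(\ref{Gr}), the integral over $\Delta$ is then at most a constant times
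\[
\alpha x^{-2/3},\qquad \alpha^2x^{-2/3}\ln(2/x),\qquad (\alpha hx^{-1/3})^r
\]
for $r=1$, $r=2$ and $r\ge3$, respectively. The factor $h$ cuts off the last expression at $x\sim1/\kappa$. We integrate over $x$ and restore the unit $f_k^{2/3}=m^2\kappa^{2/3}$. This gives Eq.~(\ref{res1}).

It is instructive to recover the old three-loop growth. In the self-energy diagrams alone, the terms $(l_j/x)\psi$ do not cancel. At small $x$ and $\Delta$ they give
\[
\int W_j\,dz_1\simeq-\frac{16\pi^2}{3\Delta^2}\ln\frac1\Delta .
\]
For $x^{1/3}\ll\Delta\ll1$ we have $G^{(1)}\simeq-i\Pi_j(0)\Delta/2x$. Using Eq.~(\ref{sum13}), we find to leading logarithmic accuracy
\[
\Pi^{(3)}_{\rm self}\simeq-\frac{13i}{324\sqrt3\,\pi^2}\,\alpha^3m^2\kappa\ln^2\kappa .
\]
This is the growth on which the conjecture for the photon was based. By Eq.~(\ref{res1}), the exchange diagram cancels it, along with every other term that grows faster than $\kappa^{2/3}$.

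\section{Asymptotics of separate orders}

We now show that the powers in Eq.~(\ref{res1}) cannot be lowered for $n\ge5$. Let $r\ge4$, take $x$ real, and let $\kappa\to\infty$ at fixed $\kappa_l=x\kappa$, $z$ and $\Delta$. Equations~(\ref{Gr}) and~(\ref{key}) allow us to pass to the limit under the integral. In this limit $m\to0$, $u\to\infty$ and
\begin{equation}\label{Glim}
G^{(r)}_j\simeq\frac1{r!}\Bigl(-\frac i2\,\alpha\kappa^{1/3}P_j\Delta\Bigr)^r .
\end{equation}

Put $\bm l=\sqrt x\,\bm\ell$. Then Eq.~(\ref{V}) tends to
\[
\ell_j\,\bm\ell\cdot\nabla_p\psi-\frac{p_j}{w}\psi-\frac{\partial B}{\partial p_j}.
\]
Differentiating $H_2\psi=-B$ shows that the last two terms equal $H_2\,\partial\psi/\partial p_j$. Since $H_3\to H_2+\bm\ell^2/2$, we get
\[
V_j\to-i\Bigl[\sum_k\Bigl(\ell_j\ell_k-\frac{\bm\ell^2}{2}\delta_{jk}\Bigr)b_k+H_3b_j\Bigr]\psi .
\]
This is the coupling of a dipole. The cross terms vanish after averaging over the direction of $\bm\ell$, and the integral over $\bm\ell$ gives
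\begin{equation}\label{dip}
\frac1x\int W_j\,dz\to2\pi i\Bigl[\frac{M_1+M_2}{\Delta^3}
+\frac{\partial^2}{\partial\Delta^2}\frac{M_j}{\Delta}\Bigr],
\end{equation}
where
\[
M_k(\Delta)=\int dz\,d^2p\;\mathrm{Tr}\bigl[\tilde\psi\,b_ke^{-iH_2\Delta}b_k\psi\bigr].
\]

The function $M_k$ is a Gaussian path integral. The pair lives for a time $T=t_1+\Delta+t_2$, with $\bm b=0$ at both ends. The factors $b_k$ are inserted at the times $sT=t_1$ and $s'T=t_1+\Delta$. The classical path is $b_1=-T^2s(1-s)/2w$, so that $p_1(T)=-p_1(0)=T/2$. For each transverse component the contractions are
\begin{gather*}
\langle b(s)b(s')\rangle=iTs(1-s')/w,\quad\langle p(0)p(T)\rangle=-iw/T,\\
\langle p(0)b(s)\rangle=i(1-s),\quad\langle b(s)p(T)\rangle=-is .
\end{gather*}
At $m=0$ we have $\mathrm{Tr}\,B^\dagger(\bm p')B(\bm p)=\sum_{k'}\beta_{k'}p'_{k'}p_{k'}$, where $\beta_{k'}=(1-4w\delta_{k'a})/2w^2$. With $Y=iT^3/24w$, $\xi=s(1-s)$ and $\xi'=s'(1-s')$, Wick's theorem gives
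\begin{align*}
M_k={}&2\pi i\int dz\,dt_1dt_2\,\frac wT\,e^{-Y}\sum_{k'}\beta_{k'}N_{k'k},\\
N_{k'k}={}&[s(1-s')-6Y\delta_{k1}\xi\xi'](1-6Y\delta_{k'1})\\
&+\delta_{k'k}\,[s+s'-2ss'-6Y\delta_{k1}(\xi+\xi')].
\end{align*}

After integration by parts, Eqs.~(\ref{Glim}) and~(\ref{dip}) require only the moments of $M_k$ of order $r-3$. The integrals over $T$, $s$, $s'$ and $z$ are Euler integrals. With $\nu=(r-1)/3$ they give
\[
\int_0^\infty\!\Delta^{r-3}M_k\,d\Delta=\frac{i\pi}{3}(-24i)^\nu
\frac{\Gamma^3(\nu)}{\Gamma(2\nu)}\frac{(r-3)!}{(r+1)!}A_{ak}.
\]
Here $A_{ak}=n_{\bar ak}+3n_{ak}/(2r+1)$, $\bar a=3-a$, and
\begin{gather*}
n_{11}=r^2-3r+3-\frac{6(r-1)^2}{r+3},\qquad n_{12}=3-2r,\\
n_{21}=1-\frac{2(r-1)^2}{r+3},\qquad n_{22}=r^2-r+1 .
\end{gather*}

The case $r=3$ provides an independent check. The quantity $-i(\alpha/2\pi^2)\int M_k\,d\Delta$ must be the second-order response of the one-loop mass~(\ref{one}) to a static change of the force along $\bm e_k$. Expanding Eq.~(\ref{one}) gives $(A_{11},A_{12},A_{21},A_{22})=(-\frac{16}{21},\frac{40}7,-\frac87,0)$, in agreement with the formulas above.

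Finally we turn the integral over $\kappa_l$ to the imaginary axis. For $n=r+2\ge6$ we obtain
\begin{align}
\Pi_a^{(n)}\simeq{}&(-1)^{r-1}\alpha^nm^2(-3i\kappa)^{\nu}\,
\frac{\Gamma^3(\nu)\,(r-3)!}{24\pi^2\,\Gamma(2\nu)\,r!\,(r+1)!}\nonumber\\
&\times\sum_jJ_j\bigl[A_{a1}+A_{a2}+r(r-1)A_{aj}\bigr],\label{asym}
\end{align}
where $J_j=\int_0^\infty p_j^r\,d\rho$ and $\nu=(n-3)/3$. For $n=5$ the leading term comes from $1\ll\kappa_l\ll\kappa$. It is given by the same formula with $J_j=|C_j|^3\ln\kappa$.

For $a=1$ the sum in Eq.~(\ref{asym}) never vanishes. Indeed,
\begin{align*}
A_{12}&=r^2-r-2+\frac{12}{2r+1},\\
A_{11}&=-\frac{r^3+10r^2-25r-10}{(r+3)(2r+1)},
\end{align*}
so $A_{12}>r>|A_{11}|$ for $r\ge3$. Moreover, $J_2>J_1>0$ by Eq.~(\ref{Pbar}). The sum is therefore positive, and the orders in Eq.~(\ref{res1}) are exact for all $n\ge5$.

\section{Discussion and Conclusions}

The Ritus--Narozhny scaling does not hold for the polarization operator in the class of diagrams for which it was proposed. The exchange diagram is as large as the self-energy diagrams and cancels their leading growth. A power of $\kappa$ above $2/3$ first appears at six loops. From then on each loop brings a factor $\alpha\kappa^{1/3}$. Even these terms do not accumulate: by Eq.~(\ref{res2}), their sum stays a fraction $O(\alpha^2)$ of the one-loop mass at all energies.

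The physical reason is the small size of the virtual pair, about $1/(m\kappa^{1/3})$. The enhancement comes from photons with $\kappa_l\sim1$, whose transverse wavelength is much larger. They see only the total charge of the pair, which is zero. This screening is familiar from the Chudakov--Perkins effect~\cite{Ch} and from the dipole picture of high-energy scattering~\cite{BKS}. The description of the three-particle state in time follows the approach used for bremsstrahlung in matter~\cite{Zak,AI}.

For an electron there is no such screening. The soft photons of its own field create pairs, and this gives the term linear in $\chi$ that was identified in Ref.~\cite{MMF}. A related effect in matter is studied in Ref.~\cite{Arn}. Our additions here are the exact coefficient~(\ref{Lam}), the fact that the term is purely imaginary, and the uniform bound on the remainder.

These results decide, for the chain diagrams, which parts of the claim of Ref.~\cite{SJB} are correct. The chains change $\mu_j^2$ by a relative amount $O(\alpha^2)$ and $\mathrm{Re}\,\tilde m^2$ by a relative amount $O(\sqrt\alpha)$, however large the energy. The one-loop law for $\mathrm{Im}\,\tilde m^2$ fails once $\chi\gtrsim[\alpha\ln(1/\alpha)]^{-3}$.

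Our statements concern diagrams with one chain and $Z=1$, and they are not a solution of full QED. We have not estimated diagrams with several internal chains or the running of the charge. We have also not recalculated the two-loop polarization operator, which contains no bubble~\cite{MN77}. The constant $\alpha_0$ is not evaluated. For the photon it is needed only when $\alpha\kappa^{1/3}\gg1$, since otherwise Eq.~(\ref{res2}) follows by summing the bounds~(\ref{Gr}). Finally, a real laser pulse must be long enough for the constant field approximation to apply~\cite{PD,Il}.

\end{document}
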